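# A short proof of the transition-line theorem for the extended Harper's model

Claude

*Autonomous unpublished manuscript*

**Abstract.** F. Yang proved that on the line $\beta(\alpha)=L$ of the supercritical extended Harper's model, pure point and purely singular continuous spectrum both occur for dense sets of frequencies. We give a direct proof with explicit frequencies. It uses no duality, reducibility, KAM theory or earlier localization theorem. Restricted to a suitable arithmetic progression, the eigenvalue equation becomes a three-term equation with a monotone potential, and so has at most one resonant site.

## 1. Introduction

Write $e(x)=e^{2\pi ix}$, $\|x\|_{\mathbb T}=\operatorname{dist}(x,\mathbb Z)$ and $\theta_k=\theta+k\alpha$. The extended Harper's operator on $\ell^2(\mathbb Z)$ is
$$(Hu)_k=g(\theta_k+\tfrac\alpha2)\,u_{k+1}+\overline{g(\theta_k-\tfrac\alpha2)}\,u_{k-1}+2\cos(2\pi\theta_k)\,u_k,$$
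where $g(y)=\lambda_1e(-y)+\lambda_2+\lambda_3e(y)$. Throughout, the couplings are real, $0\le\lambda_1+\lambda_3<1$ and $0<\lambda_2<1$. With $\mu=\max(\lambda_1+\lambda_3,\lambda_2)$, put
$$\kappa=\frac{1+\sqrt{1-4\lambda_1\lambda_3}}2,\qquad L=\log\frac{2\kappa}{\mu+\sqrt{\mu^2-4\lambda_1\lambda_3}}>0 .$$
The frequency $\alpha$ is irrational with convergents $p_n/q_n$, and $\beta(\alpha)=\limsup q_n^{-1}\log q_{n+1}$.

Let $Z\subset\mathbb T$ be the zero set of $g$. It is $\{1/2\}$ if $\lambda_1+\lambda_3=\lambda_2$. It is $\{\pm\phi\}$, with $\cos2\pi\phi=-\lambda_2/(2\lambda_1)$, if $\lambda_1=\lambda_3>\lambda_2/2$. Otherwise it is empty. For a function $0\le\omega(k)=o(k)$, let
$$\Theta_\omega=\{\theta:\ \|2k(\theta-\zeta)\|_{\mathbb T}\ge e^{-\omega(k)}\text{ for all }\zeta\in Z\text{ and all large }k\}.$$
This set does not depend on $\alpha$. It equals $\mathbb T$ if $Z=\emptyset$, and it always has full measure for $\omega(k)=\sqrt k$.

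**Theorem 1** (Yang [Y, Theorem 1.2]).

(a) *For a dense set of $\alpha$ with $\beta(\alpha)=L$, the operator $H$ has pure point spectrum for a.e. $\theta$.*

(b) *Fix any $\omega$ as above. For a dense set of $\alpha$ with $\beta(\alpha)=L$, the operator $H$ has purely singular continuous spectrum for every $\theta\in\Theta_\omega$.*

Taking $\omega(k)=\sqrt k$ gives Theorem 1.2 of [Y]. Remark 1.1 of [Y] specifies the phase set
$$\Theta=\{\theta:\ \beta(2\theta-2\zeta)=0\text{ for all }\zeta\in Z\}=\bigcup_\omega\Theta_\omega,$$
and the proof there fixes $\theta\in\Theta$ before constructing $\alpha$. Part (b) contains that statement too. When $Z\ne\emptyset$, one cannot in general find a single $\alpha$ that works for all of $\Theta$. We prove this in an appendix, which is not used for Theorem 1.

### Previous work

For the almost Mathieu operator ($\lambda_1=\lambda_3=0$), the transition at $\beta=L$ is due to Avila, You and Zhou [AYZ], and with explicit phases to Jitomirskaya and Liu [JL]. Avila, Jitomirskaya and Zhou [AJZ] treated the line $\beta=L$ itself. For the extended model, Diophantine localization is in [JKS], the cases $\beta\ne L$ are in [HJ], and the line is in [Y]. Later direct approaches to sharp localization, such as [H, JK], assume $\beta<L$.

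To my knowledge, the only existing method on the line is that of [AJZ, Y]. Its pure point half combines Diophantine localization with the exact decay rate, Aubry duality, the Liouvillean KAM theorem [AFK], a limit of conjugacies along a sequence of frequencies, and a second duality argument. Its singular continuous half uses another limit of frequencies and the continuity of the spectrum.

### What is new

We work at one fixed frequency and prove the following explicit criterion.

**Theorem 2.** *Suppose $\liminf q_n^{-1}\log q_{n+1}>0$.*

(a) *If $q_{n+1}\le e^{(L-1/n)q_n}$ and $|\sin2\pi q_n\theta|\ge q_n^{-1/10}$ for all large $n$, then $H$ has pure point spectrum. Its eigenfunctions are $O(e^{-|k|/\log|k|})$.*

(b) *If $\theta\in\Theta_\omega$ and $q_{n+1}\ge e^{(L+1/n)q_n+2\omega(q_n)}$ for infinitely many $n$, then $H$ has purely singular continuous spectrum.*

**Proof of Theorem 1.** Start with any finite string of partial quotients. Continue by taking the $(n+1)$st to be $\lceil t_n/q_n\rceil$, where
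$$t_n=e^{(L-2/n)q_n}\ \text{ for (a)},\qquad t_n=e^{(L+1/n)q_n+2\omega(q_n)}\ \text{ for (b)}.$$
Then $t_n\le q_{n+1}\le t_n+2q_n$, so $q_n^{-1}\log q_{n+1}\to L$ and the frequency conditions of Theorem 2 hold. These frequencies are dense because the initial string is arbitrary. The phase condition in Theorem 2(a) holds for a.e. $\theta$ by Borel–Cantelli, since $\sum q_n^{-1/10}<\infty$. ∎

Several ingredients are familiar. Lemma 3(a) is an approximate form of Chambers' formula [C], and estimates related to Lemma 4 appear in [ALSZ]. Section 4 is Gordon's argument in the sharp form of [AYZ, HJ], with the zeros of $g$ handled by the doubling trick of [Y]. The use of Cramer's rule and of even determinants goes back to [J, JKS]. The main new step is Proposition 5.

## 2. Setup

Let $\Sigma$ be the spectrum of $H$, which is independent of $\theta$. We quote four standard facts, all valid for every irrational $\alpha$.

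* **(S1)** The Lyapunov exponent equals $L$ on $\Sigma$ [JM].
* **(S2)** A continuous matrix or scalar cocycle over an irrational rotation, with Lyapunov exponent $\Lambda$, has $k$-step products of norm at most $e^{\Lambda k+o(k)}$, uniformly in the phase [F].
* **(S3)** The spectral measures are carried by those $E\in\Sigma$ for which $Hu=Eu$ has a nonzero solution with $|u_k|\le1+|k|$ (Schnol's theorem [B]).
* **(S4)** For every $\theta$, $H$ has no absolutely continuous spectrum. If $Z=\emptyset$, this follows from $L>0$, the Ishii–Pastur theorem and the phase independence of that spectrum [LS, R]. If $Z\neq\emptyset$, then $H$ is a trace class perturbation of a direct sum of finite matrices [D].

We also use Bernstein's inequality $\|f'\|_\infty\le2\pi d\|f\|_\infty$ for trigonometric polynomials of degree at most $d$.

**From now on, fix $E$ and $u$ as in (S3), and $k_0$ with $u_{k_0}\ne0$.** By (S3) and (S4), it suffices to prove that $u$ has the stated decay in case (a), and that $u\notin\ell^2$ in case (b). Constants $C,c>0$ may depend on all the fixed data.

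A diagonal unitary replaces $g$ by $|g|$. The equation becomes
$$a(\theta_k)u_{k+1}+a(\theta_{k-1})u_{k-1}=b(\theta_k)u_k,\qquad a(x)=\frac{|g(x+\alpha/2)|}\kappa,\quad b(x)=\frac{E-2\cos2\pi x}\kappa .$$
Factoring $\lambda_3z^2+\lambda_2z+\lambda_1$ gives
$$a(x)=e^{-L}\prod_{i=1,2}|1-r_i\,e(x+\alpha/2)|,\qquad|r_i|\le1. \tag{1}$$
The $r_i$ of modulus one are the numbers $e(-\zeta)$ with $\zeta\in Z$. In particular $\int\log a=-L$.

**Transfer matrices.** Define
$$D(x)=\begin{pmatrix}b(x)&-1\\a(x)^2&0\end{pmatrix},\qquad U_k=\begin{pmatrix}u_k\\a(\theta_{k-1})u_{k-1}\end{pmatrix},$$
$$M_j(x)=D(x+(j-1)\alpha)\cdots D(x),\qquad w_j(x)=\prod_{i=0}^{j-1}a(x+i\alpha).$$
Then $\det M_j=w_j^2$. Writing $\operatorname{adj}M=(\operatorname{tr}M)I-M$, we have
$$M_j(\theta_k)U_k=w_j(\theta_k)U_{k+j},\qquad \operatorname{adj}M_j(\theta_k)\,U_{k+j}=w_j(\theta_k)U_k. \tag{2}$$
Both identities follow from the case $j=1$, and they hold even if $a$ vanishes.

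By (S1), the cocycle $D$ has exponent $L+\int\log a=0$. Hence (S2) gives
$$B(k):=\max\{k,\ \|M_j(x)\|,\ e^{Lj}w_j(x):\ 0\le j\le k,\ x\in\mathbb T\}=e^{o(k)}. \tag{3}$$

To find the leading Fourier terms, put $z=e(x)$ and $S(x)=\operatorname{diag}(1,z)$. Then $S(x+\alpha)^{-1}D(x)S(x)$ equals $zA$ plus lower powers of $z$, where
$$A=\begin{pmatrix}-1/\kappa&-1\\ \lambda_1\lambda_3/\kappa^2&0\end{pmatrix}.$$
The eigenvalues of $A$ are $-1$ and $-\tau$, with $\tau=1/\kappa-1\in(-1,1)$. Multiplying,
$$S(x+k\alpha)^{-1}M_k(x)S(x)=e\big(\tfrac{k(k-1)}2\alpha\big)z^kA^k+\text{lower powers of }z. \tag{4}$$

**Determinants.** Let $P_k=-(M_k)_{12}$, so $P_0=0$ and $P_1=1$. Then $P_k(x)$ is the determinant of the tridiagonal matrix with diagonal entries $b(x+j\alpha)$, $0<j<k$, and off-diagonal entries $-a(x+j\alpha)$, $0<j<k-1$. For $l\le k\le r$, Cramer's rule gives
$$P_{r-l}(\theta_l)\,u_k=w_{k-l}(\theta_l)P_{r-k}(\theta_k)\,u_l+w_{r-k}(\theta_k)P_{k-l}(\theta_l)\,u_r. \tag{5}$$

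We need one more property.

**(P)** *For large $k$, the function $y\mapsto P_k(y-k\alpha/2)$ is a real even trigonometric polynomial of degree $k-1$, whose top coefficient has modulus at least $1/2$.*

Indeed, $b$ and $|g|$ are even, so $y\mapsto-y$ just reverses the order of the sites. By (4), the top coefficient has modulus $|(A^k)_{12}|=(1-\tau^k)/(1-\tau)$, which tends to a limit greater than $1/2$.

## 3. Estimates over one period

Write $p/q=p_n/q_n$, $\delta=q\alpha-p$, $B=B(q)$ and $T=\operatorname{tr}M_q$. Recall that
$$\frac1{2q_{n+1}}\le|\delta|\le\frac1{q_{n+1}},\qquad \|k\alpha\|_{\mathbb T}\ge\frac1{2q}\quad(0<|k|<q).$$
We let $n\to\infty$ along any sequence on which $|\delta|\le e^{-cq}$; in Theorem 2 this is the full sequence. All estimates are for large $n$. By (3), $|\delta|$ times any fixed power of $B$ is $O(e^{-cq})$.

The entries of $M_q$ have degree at most $2q$, so Bernstein's inequality gives
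$$\|M_q(x)-M_q(x')\|\le B^3|x-x'|. \tag{6}$$
Since $\theta_{k-q}=\theta_k-\delta$ mod 1, it follows from (2) and (6) that
$$w_q(\theta_k)U_{k+q}+w_q(\theta_{k-q})U_{k-q}=T(\theta_k)U_k+O(B^3|\delta|\,\|U_k\|). \tag{7}$$

**Lemma 3.** *Uniformly in $x$:*

(a) *For some number $t$ and some sign, both depending on $q$, we have $T(x)=t\pm2\cos2\pi qx+O(e^{-cq})$ in the $C^1$ norm. Moreover, $|T|\le5$.*

(b) *$e^{Lq}w_q(x)=W(x)+O(e^{-cq})$, where $W(x)=\prod_{i=1,2}|1-r_i^q\,e(qx+q\alpha/2)|\le4$.*

*Proof.* (a) By (4), the real trigonometric polynomial $T$ has degree $q$, and
$$\widehat T(q)=e\big(\tfrac{(q-1)(p+\delta)}2\big)\operatorname{tr}\big(\operatorname{diag}(1,e(\delta))A^q\big)=\pm1+O(e^{-cq}).$$
By cyclicity of the trace,
$$T(x+\alpha)-T(x)=\operatorname{tr}\big[(D(x+\delta)-D(x))M_{q-1}(x+\alpha)\big]=O(B|\delta|).$$
Taking Fourier coefficients gives $\widehat T(k)=O(qB|\delta|)$ for $0<|k|<q$. This proves the formula. Next apply (7) at $k_0$. Since $w_q\le Be^{-Lq}$ and $U_{k_0\pm q}=O(q)$, we get $T(\theta_{k_0})\to0$. Hence $|t|\le2+o(1)$.

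(b) By (1), $\prod_{j=0}^{q-1}a(x+jp/q)=e^{-Lq}W(x)$. Substitute $a(x+jp/q)=a(x+j\alpha)+O(|\delta|)$ and expand the product. A term with $s$ error factors contains at most $s+1$ runs of consecutive factors $a(x+j\alpha)$. By (3), it is at most $e^{-Lq}B(CB|\delta|)^s$ in modulus. So
$$|W-e^{Lq}w_q|\le B\big((1+CB|\delta|)^q-1\big)=O(e^{-cq}).\qquad∎$$

The bound on the trace turns (3) into an explicit rate at the next scale.

**Lemma 4.** $\log B(q_{n+1})\le3q_{n+1}/q_n$.

*Proof.* Fix $x$, let $M=M_q(x)$, and use the norm $|v|_*=\|v\|+\|Mv\|$. Since $|\operatorname{tr}M|\le5$ and $|\det M|\le1$, Cayley–Hamilton gives $|Mv|_*\le6|v|_*$. For $0\le j<q$, (6) gives
$$|(M_q(x+j\delta)-M)v|_*\le(1+B)B^3q|\delta|\,\|v\|\le|v|_* .$$
The product of the $q$ matrices $M_q(x+j\delta)$ is $M_{q^2}(x)$. Therefore $\|M_{q^2}(x)\|\le7^q(1+B)\le8^q$. Also $e^{Lq^2}w_{q^2}\le5^q$ by Lemma 3(b).

Split any product of length at most $q_{n+1}$ into blocks of length $q^2$ and a remainder. This gives
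$$B(q_{n+1})\le\max\{q_{n+1},\ C^{q^2}8^{q_{n+1}/q}\}.$$
The lemma follows because $q=O(\log q_{n+1})$ and $\log 8<3$. ∎

## 4. Absence of eigenvalues: proof of Theorem 2(b)

Suppose $u\in\ell^2$, and let $n\to\infty$ along the indices in the hypothesis.

Since $|1-e(t)|\ge2\|2t\|_{\mathbb T}$, a factor of $W(\theta)$ with $r_i=e(-\zeta)$ is at least
$$2\|2q(\theta-\zeta)\|_{\mathbb T}-2|\delta|\ge e^{-\omega(q)}.$$
A factor with $|r_i|<1$ tends to $1$. Thus $W(\theta)\ge\frac12e^{-2\omega(q)}$.

Put $w=e^{-Lq}W(\theta)$. For $|k|\le2q$ we have $W(\theta_k)=W(\theta)+O(q|\delta|)$, so Lemma 3(b) gives $w_q(\theta_k)=(1+o(1))w$. By Lemma 4 at the previous scale, $\log B\le3q/q_{n-1}=o(q/n)$. Hence
$$B^3|\delta|/w\le2B^3e^{-q/n}\to0 .$$

The vectors $U_{k_0-q}$, $U_{k_0+q}$ and $U_{k_0+2q}$ tend to zero. So (7) at $k_0$ gives $T(\theta_{k_0})=o(w)$. By (6), also $T(\theta_{k_0+q})=o(w)$. Then (7) at $k_0+q$ gives $wU_{k_0}=o(w)$, contradicting $u_{k_0}\ne0$. ∎

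## 5. Localization

**Proposition 5.** *Suppose $\sigma:=|\sin2\pi q\theta|\ge q^{-2}$. Let $1/q\le\gamma\le L$, and let $N\ge q$ be an integer with $N|\delta|\le\sigma q^{-8/5}$. Assume that*
$$q^5w_q(\theta_k)\le|\delta|e^{-\gamma q}\qquad\text{for }|k|\le2Nq. \tag{8}$$
*Then, for large $n$,*
$$|u_k|\le B^{36}e^{-\gamma|k|}\qquad\text{for }|k|\le Nq/4 .$$

*Proof.* Write $P=P_q$. By (P), $\|P\|_\infty\ge1/2$.

**Step 1: choosing the progression.** We find $0\le m<q$ such that
$$|P|\ge q^{-3}\|P\|_\infty\quad\text{on }J=\{x:\ |x-\theta_m|\le\sigma q^{-8/5}\}. \tag{9}$$

By (P), $P(y-q\alpha/2)=\sum_{|k|<q}h_ke(ky)$ with real $h_k$. Set $h_{-q}=0$ and take $y=\theta+q\alpha/2$, so that $|\sin2\pi qy|=\sigma+O(q|\delta|)$. For real $h,h'$ we have $|h+h'e^{i\psi}|^2\ge\frac12(h^2+h'^2)\sin^2\psi$. Parseval's identity on $\mathbb Z/q\mathbb Z$ and Cauchy–Schwarz therefore give
$$\frac1q\sum_{i=0}^{q-1}\big|P(\theta+\tfrac iq)\big|^2=\sum_{k=0}^{q-1}|h_k+h_{k-q}e(-qy)|^2\ge\frac{\sigma^2}4\sum_kh_k^2\ge\frac{\sigma^2}{8q}\|P\|_\infty^2 .$$
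So $|P|\ge\frac13\sigma q^{-1/2}\|P\|_\infty$ at some point $\theta+i/q$. Modulo 1, this point is within $|\delta|$ of some $\theta_m$ with $0\le m<q$. By Bernstein's inequality, $P$ changes by only $O(\sigma q^{-3/5})\|P\|_\infty$ between this point and any point of $J$. This proves (9).

**Step 2: there is at most one resonant site.** For $|j|\le N$, let $x_j=\theta_m+j\delta\in J$ and $v_j=u_{m+jq}$. Put $F=P_{2q}/P$ on $J$. For $|j|<N$, formula (5) with $k=m+jq$, $l=k-q$, $r=k+q$ reads
$$F(x_{j-1})\,v_j=w_q(x_{j-1})\frac{P(x_j)}{P(x_{j-1})}\,v_{j-1}+w_q(x_j)\,v_{j+1}. \tag{10}$$

We claim that $F$ is monotone on $J$. By (6),
$$M_{2q}(x)=M_q(x+\delta)M_q(x)=M_q(x)^2+O(B^4|\delta|).$$
Since $(M_q^2)_{12}=T\,(M_q)_{12}$, the trigonometric polynomial $P_{2q}-TP$ is $O(B^4|\delta|)$. Its degree is less than $2q$. Bernstein's inequality, (9) and Lemma 3(a) now give
$$F'(x)=T'(x)+O(e^{-cq})=\mp4\pi q\sin2\pi qx+O(e^{-cq})\qquad(x\in J).$$
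On $J$ we have $qx=q\theta+o(\sigma)$ mod 1, so $|\sin2\pi qx|\ge\sigma/2$. Thus $|F'|\ge2/q$ on $J$, which proves the claim.

Consequently $|F(x_{j-1})|\ge|\delta|/q$ for all $|j|<N$, with at most one exception $j_*$. If there is no exception, put $j_*=0$. From (8), (9) and (10),
$$|v_j|\le e^{-\gamma q}\max(|v_{j-1}|,|v_{j+1}|)\qquad(|j|<N,\ j\ne j_*). \tag{11}$$

**Step 3: decay away from that site.** Let $s_*=m+j_*q$ and
$$\Phi(k)=\max_{s\in\{s_*,\ m-Nq,\ m+Nq\}}(1+|s|)\,e^{-\gamma|k-s|}.$$
Starting from any $j$ with $v_j\ne0$, move repeatedly to the neighbour where $|v|$ is larger, and stop at $j_*$ or $\pm N$. By (11), each step multiplies $|v|$ by at least $e^{\gamma q}$. So the walk never revisits a site and must stop. Since $|u_s|\le1+|s|$, we obtain $|v_j|\le\Phi(m+jq)$.

Now let $k$ lie between consecutive points $l$ and $r=l+q$ of the progression. By (5), (3) and (9),
$$|u_k|\le2q^3B^2\big(e^{-L(k-l)}\Phi(l)+e^{-L(r-k)}\Phi(r)\big)\le B^6\Phi(k).$$
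The last inequality uses $\Phi(k')\le e^{\gamma|k-k'|}\Phi(k)$ and $\gamma\le L$.

Suppose $|k|\le Nq/4$. For $s=m\pm Nq$ we have $|k-s|\ge|k|+(N/2-1)q$. As $\gamma q\ge1$ and $N\ge q$, these two points contribute at most $2NqB^6e^{1-N/2}e^{-\gamma|k|}=o(1)e^{-\gamma|k|}$. Also $1+|s_*|\le2q\,e^{\gamma|s_*|/2}$. Hence
$$|u_k|\le B^8e^{\gamma|s_*|/2-\gamma|k-s_*|}+o(1)\,e^{-\gamma|k|}.$$
Taking $k=k_0$ forces $e^{\gamma|s_*|/2}\le B^9$. Substituting this back gives $|u_k|\le(B^{35}+o(1))e^{-\gamma|k|}$. ∎

**Proof of Theorem 2(a).** Put $R_n=q_nq_{n-1}^{-3/4}$. By Lemma 4,
$$\log B(q_n)\le3R_nq_{n-1}^{-1/4}=o(R_n/n). \tag{12}$$
Apply Proposition 5 with $\gamma=1/(2n)$ and $N=\lfloor q^{-17/10}q_{n+1}\rfloor$. We have $N|\delta|\le\sigma q^{-8/5}$ because $\sigma\ge q^{-1/10}$. Condition (8) holds because, by (12),
$$q^5w_q\le B^6e^{-Lq}\le\tfrac12e^{-Lq+q/(2n)}\le|\delta|e^{-\gamma q}.$$
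Since $Nq/4\ge R_{n+1}$, the proposition and (12) give
$$|u_k|\le B^{36}e^{-|k|/(2n)}\le e^{-|k|/(3n)}\le e^{-|k|/\log|k|}\qquad(R_n\le|k|\le R_{n+1}).$$
Here we used $\log R_n\ge cq_{n-1}\ge3n$. These ranges cover all large $|k|$. So every energy in (S3) is an eigenvalue, and the spectrum is pure point. ∎

This completes the proofs of Theorems 1 and 2.

## Appendix. One frequency cannot serve all of $\Theta$

This appendix shows only that $\Theta_\omega$ cannot be replaced by $\Theta$ in Theorem 1(b). The mechanism is that close visits to a zero of $g$ weaken the hopping; compare the anti-resonances of [HJY].

**Proposition 6.** *Let $\lambda_1=\lambda_3>\lambda_2/2$, and suppose $\|k\phi\|_{\mathbb T}\ge k^{-3/2}$ for large $k$, as holds for a.e. $\phi$. For every $\alpha$ with $\beta(\alpha)=L$, there is $\theta\in\Theta$ for which $H$ has pure point spectrum.*

*Proof.* In (3), take the maximum also over $E\in\Sigma$. Compactness and submultiplicativity show that still $B(k)=e^{o(k)}$. Let $\varepsilon=L/300$ and $\mathcal S=\{n:q_{n+1}\ge e^{\varepsilon q_n}\}$. For $n\in\mathcal S$, put
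$$\gamma_n=\sqrt{q_n^{-1}\log B(q_n)},\qquad\rho_n=e^{-2\gamma_nq_n}\min(1,\ e^{Lq_n}/q_{n+1}).$$
Then $\gamma_n\to0$, $\rho_n=e^{-o(q_n)}$ and $\rho_n\le e^{-\sqrt{q_n}}$.

**The phase.** Let $n<n'$ be large consecutive elements of $\mathcal S$, and let $q_n\le k<q_{n'}$. Call $\theta$ *$k$-bad* if one of the four numbers $\|2k(\theta\pm\phi)\|_{\mathbb T}$, $\|2\theta\pm k\alpha\|_{\mathbb T}$ is less than $\rho_ne^{-\sqrt k}$.

Let $I_n$ be a closed interval of radius $\rho_n$ centred in $\phi-\alpha/2+q_n^{-1}\mathbb Z$. We find an interval $I_{n'}\subset I_n$ of the same form containing no $k$-bad point for $q_n\le k<q_{n'}$.

Write $p/q=p_{n'}/q_{n'}$. The bad points for $q_n\le k\le\log^4q$ form $O(\log^8q)$ intervals of total length $o(\rho_n)$. Since $\rho_n=q^{-o(1)}$, some subinterval of $I_n$ of length $3q^{-1/2}$ avoids them. Its middle third contains a point $\phi-\alpha/2+m/q$ with $\gcd(2m-p,q)=1$. Indeed, inclusion–exclusion over the divisors of $q$ gives $q^{1/2-o(1)}$ such $m$. Centre $I_{n'}$ at this point.

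For $\theta\in I_{n'}$ and $0<k<q$ we have, up to errors $O(q\rho_{n'})$,
$$\|2k(\theta-\phi)\|_{\mathbb T}\ge\frac1q,\qquad\|2k(\theta+\phi)\|_{\mathbb T}\ge\frac{\|4kq\phi\|_{\mathbb T}}q,\qquad\|2\theta\pm k\alpha\|_{\mathbb T}\ge\frac{\|2q\phi\|_{\mathbb T}}q .$$
All these numbers exceed $q^{-5}$. So $\theta$ is not $k$-bad for $\log^4q<k<q$ either.

Let $\theta$ be the common point of the nested intervals. Then $\theta\in\Theta$, and $\|2\theta+j\alpha\|_{\mathbb T}\ge e^{-o(|j|)}$ as $|j|\to\infty$. Since $\beta(\alpha)>0$, this also excludes $2\theta\in\alpha\mathbb Z+\mathbb Z$.

Take $u$ as in (S3). For large $|k|$, choose $n$ with $q_n\le4|k|<q_{n+1}$. We show that $|u_k|\le e^{-\sqrt{|k|}}$, which suffices.

**Case 1: $|k|\le e^{-\varepsilon q_n}q_{n+1}$.** Then $n\in\mathcal S$. Apply Proposition 5 with $q=q_n$, $\gamma=\gamma_n$ and $N=\lfloor\rho_nq_{n+1}\rfloor$. We have $\sigma\ge q^{-2}$, because $2q\theta=2q\phi+O(q\rho_n)$ mod 1. For $|j|\le2Nq$ we have $\|q(\theta_j+\alpha/2-\phi)\|_{\mathbb T}\le3q\rho_n$. Lemma 3(b) then gives $w_q(\theta_j)\le Cq\rho_ne^{-Lq}$, which implies (8). Since $q/4\le|k|\le Nq/4$,
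$$|u_k|\le B^{36}e^{-\gamma_n|k|}\le e^{-\gamma_n|k|/2}\le e^{-\sqrt{|k|}}.$$

**Case 2: $|k|>e^{-\varepsilon q_n}q_{n+1}$.** We use the interpolation argument of [J, AJ]. Choose $r$ with $q_r\le|k|/4<q_{r+1}$, and put $s=\lfloor|k|/(4q_r)\rfloor$ and $\ell=sq_r$. Then $|k|/8\le\ell\le|k|/4$. Considering $r=n$ and $r<n$ separately gives $\ell/q_{r+1}\ge e^{-\varepsilon q_r}/32$.

By [AJ, Lemma 9.7], a product of $|2\sin\pi(x+j\alpha)|$ over $q_r$ consecutive $j$, with its smallest factor omitted, is at least $q_r^{-C}$. Split $\ell$ consecutive indices into $s$ such blocks. The $s$ omitted points are $1/(2q_{r+1})$-separated. So the product over all $\ell$ indices, with only its smallest factor omitted, is at least
$$q_r^{-Cs}\,\frac{(s-1)!}{q_{r+1}^{s-1}}\ge\Big(\frac{s\,q_r^{-C}}{e\,q_{r+1}}\Big)^s\ge e^{-2\varepsilon\ell}. \tag{13}$$

Let $I$ consist of $\ell$ consecutive integers centred at $k_0$ and $\ell$ centred at $k$, up to rounding. For $i\in I$,
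$$\prod_{j\in I\setminus\{i\}}|2\cos2\pi\theta_i-2\cos2\pi\theta_j|=\prod_{j\in I\setminus\{i\}}|2\sin\pi(i-j)\alpha|\,|2\sin\pi(2\theta+(i+j)\alpha)|.$$
The right side consists of four products as in (13) and three further factors. One of these factors is at least $1/q_{n+1}\ge e^{-5\varepsilon|k|}$, and the other two are at least $e^{-o(|k|)}$. So the whole product is at least $e^{-56\varepsilon\ell}$.

By (P), $P_{2\ell}(y-\ell\alpha)$ is a polynomial of degree $2\ell-1$ in $2\cos2\pi y$, with leading coefficient at least $1/2$ in modulus. Lagrange's formula for that coefficient yields $i\in I$ with $|P_{2\ell}(\theta_{i-\ell})|\ge e^{-57\varepsilon\ell}$.

Let $k'\in\{k_0,k\}$ satisfy $|i-k'|\le\ell/2$. Formula (5) on $[i-\ell,i+\ell]$ gives
$$|u_{k'}|\le e^{57\varepsilon\ell-L\ell/2+o(\ell)}\le e^{-L\ell/4}.$$
Since $u_{k_0}\ne0$, we must have $k'=k$ for large $|k|$. Thus $|u_k|\le e^{-L|k|/32}$. ∎

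## References

[AFK] A. Avila, B. Fayad, R. Krikorian, *A KAM scheme for SL(2,ℝ) cocycles with Liouvillean frequencies*, Geom. Funct. Anal. 21 (2011).

[AJ] A. Avila, S. Jitomirskaya, *The Ten Martini Problem*, Ann. of Math. 170 (2009).

[AJZ] A. Avila, S. Jitomirskaya, Q. Zhou, *Second phase transition line*, Math. Ann. 370 (2018).

[ALSZ] A. Avila, Y. Last, M. Shamis, Q. Zhou, *On the abominable properties of the almost Mathieu operator with well approximated frequencies*, arXiv:2110.07974.

[AYZ] A. Avila, J. You, Q. Zhou, *Sharp phase transitions for the almost Mathieu operator*, Duke Math. J. 166 (2017).

[B] Yu. M. Berezanskii, *Expansions in Eigenfunctions of Selfadjoint Operators*, AMS, 1968.

[C] W. G. Chambers, *Linear-network model for magnetic breakdown in two dimensions*, Phys. Rev. 140 (1965).

[D] J. Dombrowski, *Quasitriangular matrices*, Proc. Amer. Math. Soc. 69 (1978).

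[F] A. Furman, *On the multiplicative ergodic theorem for uniquely ergodic systems*, Ann. Inst. H. Poincaré Probab. Statist. 33 (1997).

[H] R. Han, *Sharp localization on the first supercritical stratum for Liouville frequencies*, arXiv:2405.07810.

[HJ] R. Han, S. Jitomirskaya, *Full measure reducibility and localization for quasiperiodic Jacobi operators: a topological criterion*, Adv. Math. 319 (2017).

[HJY] R. Han, S. Jitomirskaya, F. Yang, *Anti-resonances and sharp analysis of Maryland localization for all parameters*, arXiv:2205.04021.

[J] S. Jitomirskaya, *Metal-insulator transition for the almost Mathieu operator*, Ann. of Math. 150 (1999).

[JK] S. Jitomirskaya, I. Kachkovskiy, *Sharp arithmetic localization for quasiperiodic operators with monotone potentials*, arXiv:2407.00703.

[JKS] S. Jitomirskaya, D. Koslover, M. Schulteis, *Localization for a family of one-dimensional quasiperiodic operators of magnetic origin*, Ann. Henri Poincaré 6 (2005).

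[JL] S. Jitomirskaya, W. Liu, *Universal hierarchical structure of quasiperiodic eigenfunctions*, Ann. of Math. 187 (2018).

[JM] S. Jitomirskaya, C. A. Marx, *Analytic quasi-periodic cocycles with singularities and the Lyapunov exponent of extended Harper's model*, Comm. Math. Phys. 316 (2012); erratum, 317 (2013).

[LS] Y. Last, B. Simon, *Eigenfunctions, transfer matrices, and absolutely continuous spectrum of one-dimensional Schrödinger operators*, Invent. Math. 135 (1999).

[R] C. Remling, *The absolutely continuous spectrum of Jacobi matrices*, Ann. of Math. 174 (2011).

[Y] F. Yang, *Spectral transition line for the extended Harper's model in the positive Lyapunov exponent regime*, arXiv:1708.03085.
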